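\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[The hydrostatic limit with horizontal viscosity]{A short proof of the hydrostatic limit of the horizontally viscous Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the Navier--Stokes equations in a layer of thickness $\eps$, with horizontal viscosity $1$ and vertical viscosity $\eps^\alpha$, $\alpha>2$. Li, Titi and Yuan proved that the rescaled solutions converge to the solution of the primitive equations with only horizontal viscosity, at the rate $O(\eps^{\beta/2})$, where $\beta=\min\{\alpha-2,2\}$. The convergence holds in $L^2$ for $H^1$ data and in $H^1$ for $H^2$ data. We give a short proof of both results. The three components of the velocity are estimated together, and one trilinear inequality bounds every nonlinear term of the error equation at both levels of regularity. We also obtain the $L^2$ convergence on every finite time interval for all $H^1$ data, without the assumption $\partial_zv_0\in L^m$, $m>2$.
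\end{abstract}

\maketitle

\section{Introduction}

Models of the large scale ocean and atmosphere replace the vertical momentum equation by the hydrostatic balance, on the grounds that the fluid layer is thin \cite{Ped}. When the vertical viscosity is of the order of the squared aspect ratio, this step was justified by Az\'erad--Guill\'en \cite{AG} through compactness, and by Li--Titi \cite{LT} with a rate. Li--Titi--Yuan \cite{LTY} treated smaller vertical viscosities, which disappear in the limit. The purpose of this paper is to give a simpler proof of their two theorems.

\subsection{The Navier--Stokes equations in a thin layer}
Let $M=(0,L_1)\times(0,L_2)$, $0<\eps\le1$ and $\alpha>2$. We write $\nabla_H=(\partial_x,\partial_y)$, $\Delta_H=\partial_x^2+\partial_y^2$, and
\[
\delta=\eps^{\alpha-2},\qquad \nabla_\delta=(\nabla_H,\sqrt\delta\,\partial_z),\qquad \Delta_\delta=\Delta_H+\delta\partial_z^2 .
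\]
Take a horizontally periodic flow in $M\times(-\eps,0)$, with viscosities $1$ and $\eps^\alpha$ and with free slip on the top and the bottom. After reflection and rescaling in $z$ (see \cite{LTY}), its velocity $u_\eps=(v_\eps,w_\eps)$ and pressure $p_\eps$ solve
\begin{equation}\label{NS}
\left\{
\begin{aligned}
&\partial_tv_\eps+u_\eps\cdot\nabla v_\eps-\Delta_\delta v_\eps+\nabla_Hp_\eps=0,\\
&\eps^2(\partial_tw_\eps+u_\eps\cdot\nabla w_\eps-\Delta_\delta w_\eps)+\partial_zp_\eps=0,\\
&\nabla\cdot u_\eps=0,\qquad u_\eps|_{t=0}=u_0=(v_0,w_0),
\end{aligned}
\right.
\end{equation}
in $\Omega=M\times(-1,1)$. All functions below are periodic in $x,y,z$. Horizontal velocities and pressures are even in $z$, and vertical velocities are odd in $z$.

We denote by $\|\cdot\|_q$ the norm of $L^q(\Omega)$, and by $(\cdot,\cdot)$ the inner product of $L^2(\Omega)$ and its extension to $H^{-1}\times H^1$. For a vector field $a=(a_H,a_3)$ we put
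\[
\tilde a=(a_H,\eps a_3).
\]

\begin{definition}\label{LH}
A divergence free field $u_\eps\in C_w([0,\infty);L^2)\cap L^2_{\rm loc}([0,\infty);H^1)$ with the above symmetries is a Leray--Hopf weak solution to \eqref{NS} if
\begin{equation}\label{EI}
\|\tilde u_\eps(t)\|_2^2+2\int_0^t\|\nabla_\delta\tilde u_\eps\|_2^2\,ds\le\|\tilde u_0\|_2^2
\end{equation}
for a.e.\ $t>0$, and
\begin{equation}\label{WF}
\int_0^\infty\big[-(\tilde u_\eps,\partial_t\tilde\varphi)+(u_\eps\cdot\nabla\tilde u_\eps,\tilde\varphi)+(\nabla_\delta\tilde u_\eps,\nabla_\delta\tilde\varphi)\big]dt=(\tilde u_0,\tilde\varphi(0))
\end{equation}
for every smooth divergence free $\varphi$ that has the same symmetries and vanishes for large $t$.
\end{definition}

Such solutions exist for all divergence free $u_0\in L^2$ with these symmetries. If $u_0\in H^1$, there is a unique strong solution on a maximal interval $[0,T_\eps^*)$. It lies in $L^2(0,t;H^2)\cap H^1(0,t;L^2)$ for $t<T_\eps^*$, and its $H^1$ norm is unbounded if $T_\eps^*<\infty$. For these classical facts see \cite{CF,Tem}.

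\subsection{The limiting system}
Letting $\eps\to0$ formally in \eqref{NS} gives the primitive equations with only horizontal viscosity for $u=(v,w)$:
\begin{equation}\label{PE}
\left\{
\begin{aligned}
&\partial_tv+u\cdot\nabla v-\Delta_Hv+\nabla_Hp=0,\qquad \partial_zp=0,\\
&\nabla\cdot u=0,\qquad v|_{t=0}=v_0 .
\end{aligned}
\right.
\end{equation}
Since $w$ is odd and periodic, it is determined by $v$. Accordingly, we always assume that the data are \emph{well prepared}, that is, $v_0$ is even in $z$ and
\[
\nabla_H\cdot\int_{-1}^1v_0\,dz=0,\qquad w_0=-\int_{-1}^z\nabla_H\cdot v_0\,d\xi .
\]
For $k=0,1$ we set
\[
N_k(T)=\sup_{0\le t\le T}\|v\|_{H^{k+1}}^2+\int_0^T\big(\|\nabla_Hv\|_{H^{k+1}}^2+\|\partial_tv\|_{H^k}^2\big)dt .
\]
A \emph{strong solution} on $[0,T]$ is a function $v\in C([0,T];L^2)$ with $N_0(T)<\infty$ that satisfies \eqref{PE} almost everywhere.

For the primitive equations with full viscosity, weak solutions go back to Lions--Temam--Wang \cite{LTW} and global strong solutions to Cao--Titi \cite{CT}. With only horizontal viscosity, Cao--Li--Titi proved global well-posedness for $H^2$ data in \cite{CLT16}. In \cite{CLT17} they proved local well-posedness for $H^1$ data, and global well-posedness when also $v_0\in L^\infty$ and $\partial_zv_0\in L^m$ for some $m>2$. The boundedness assumption was removed in \cite{LTY}; see Hussein--Saal--Wrona \cite{HSW} for the case of lateral Dirichlet conditions.

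After \cite{LTY}, the limit from \eqref{NS} to \eqref{PE} was revisited by Furukawa et al.\ \cite{FGHHKW}. They let $\delta$ be an independent parameter, and use maximal regularity, quadratic inequalities, and additional regularity of the limit for smoother data. Lemari\'e \cite{Lem} obtained convergence in the sense of distributions for small data in a critical Besov space.

\subsection{Main results}
Let $U=(V,W)=u_\eps-u$ and $\beta=\min\{\alpha-2,2\}$, so that $\eps^2+\delta\le2\eps^\beta$. The error is measured by
\begin{align*}
\mathcal E_k(T)={}&\sup_{0\le t\le T}\|V,\eps W\|_{H^k}^2
+\int_0^T\big\|\nabla_HV,\eps\nabla_HW,\eps^{\frac{\alpha-2}2}\partial_zV,\eps^{\frac\alpha2}\partial_zW\big\|_{H^k}^2dt\\
={}&\sup_{0\le t\le T}\|\tilde U\|_{H^k}^2+\int_0^T\|\nabla_\delta\tilde U\|_{H^k}^2\,dt .
\end{align*}

\begin{theorem}\label{thm1}
Let $v_0\in H^1(\Omega)$ be well prepared. Then \eqref{PE} has a unique global strong solution. For every $T>0$, $\alpha>2$, $\eps\in(0,1]$ and every Leray--Hopf weak solution to \eqref{NS},
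\[
\mathcal E_0(T)\le K(T)\eps^\beta ,
\]
where $K$ is a continuous increasing function determined by $\|v_0\|_{H^1}$, $L_1$ and $L_2$. Consequently, with $k=0$ and at the rate $O(\eps^{\beta/2})$,
\begin{equation}\label{conv}
\begin{aligned}
(v_\eps,\eps w_\eps)&\to(v,0)&&\text{in }L^\infty(0,T;H^k),\\
(\nabla_Hv_\eps,w_\eps)&\to(\nabla_Hv,w)&&\text{in }L^2(0,T;H^k),\\
(\eps^{\frac{\alpha-2}2}\partial_zv_\eps,\eps\nabla_Hw_\eps,\eps^{\frac\alpha2}\partial_zw_\eps)&\to0&&\text{in }L^2(0,T;H^k).
\end{aligned}
\end{equation}
\end{theorem}

\begin{theorem}\label{thm2}
Let $v_0\in H^2(\Omega)$ be well prepared, and let $u_\eps$ be the strong solution to \eqref{NS}. For every $T>0$ and $\alpha>2$ there is $\eps_T>0$ such that, for $\eps\in(0,\eps_T)$,
\[
T_\eps^*>T\qquad\text{and}\qquad\mathcal E_1(T)\le K(T)\eps^\beta .
\]
Here $K$ is a continuous increasing function determined by $\|v_0\|_{H^2}$, $L_1$ and $L_2$, and $\eps_T$ depends only on these quantities, $T$ and $\alpha$. Consequently, \eqref{conv} holds with $k=1$, and $w_\eps\to w$ in $L^\infty(0,T;L^2)$, all at the rate $O(\eps^{\beta/2})$.
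\end{theorem}

\begin{remark}
(i) Theorem \ref{thm1} contains both parts of \cite[Theorem 1.1]{LTY}. There $T$ is limited to the local existence time unless $\partial_zv_0\in L^m$ for some $m>2$, and the constant also depends on that time.

(ii) Theorem \ref{thm2} is \cite[Theorem 1.2]{LTY}. The threshold $\eps_T$ constructed in \cite{LTY} also depends on $\alpha$. Remark \ref{alpha} removes this dependence.

(iii) The restriction $\eps\le1$ is tacit in \cite{LTY}, and some upper bound is needed. By \eqref{EI}, $\partial_zw_\eps\to0$ in $L^2(0,T;L^2)$ as $\eps\to\infty$, so $\mathcal E_0(T)$ then grows at least like $\eps^\alpha$ unless $w\equiv0$.
\end{remark}

As in \cite{LT,LTY}, we use an energy estimate for the difference and, in the strong case, a continuity argument. The proof is shorter for two reasons.

First, we do not treat $w$ as a less regular unknown. Although $w$ costs one horizontal derivative of $v$, the pair $(u,\partial_zu)$ lies in the energy space of the horizontal heat equation, and this is all that Lemma \ref{tri} requires of a transported field. The same lemma sees a transporting field only through its horizontal part, so no negative power of $\eps$ appears. Hence the equations for $V$ and $W$ need not be separated, nor the horizontal and vertical derivatives. The seven trilinear integrals expanded one by one in \cite[Proposition 5.1]{LTY} become instances of this lemma, and the $L^2$ and $H^1$ errors are bounded by the same computation.

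Second, we bound $\|\partial_zv\|_2$ directly for all times. This replaces the $L^m$ estimate of \cite{LTY}, the local and global theory of \cite{CLT17}, and the distinction between short and long times. The only input on \eqref{PE} is the $H^2$ theory of \cite{CLT16}. We have not found the resulting global existence for all $H^1$ data in the literature.

The tools themselves are known. Lemma \ref{tri} is of the type used for the anisotropic Navier--Stokes equations by Chemin--Desjardins--Gallagher--Grenier \cite{CDGG} and Iftimie \cite{Ift}, and is close to \cite[Lemma 2.1]{CLT16}. Proposition \ref{rel} is the classical weak--strong argument, written as a relative energy inequality \cite{Lio,Ser}; see \cite{GNT} for its use in the compressible hydrostatic limit. In Section \ref{secPE}, the combination of $\sqrt q$ growth with a logarithmic Gronwall inequality comes from \cite{CLT16}, and the bound on horizontal slices extends one in \cite{CLT17}. The choice of a logarithmic exponent is Yudovich's device \cite{Yud}, and the restart at a time when $v$ is bounded is taken from \cite{LTY}.

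Section \ref{secPre} contains the trilinear inequality, and Section \ref{secPE} the bounds for the limiting system. Theorems \ref{thm1} and \ref{thm2} are proved in Sections \ref{secL2} and \ref{secH1}.

\section{Preliminaries}\label{secPre}

The letter $C$ stands for constants that depend only on $L_1$ and $L_2$. We write $L^p_zL^q_H$ for $L^p(-1,1;L^q(M))$, and $S_n$ for the truncation of spatial Fourier series to frequencies of length at most $n$. We also set
\[
\|f\|_h^2=\|f\|_2^2+\|\nabla_Hf\|_2^2,\qquad \|f\|_*^2=\|f\|_2\|f\|_h .
\]
Ladyzhenskaya's inequality on horizontal slices, and the fundamental theorem of calculus in $z$, give
\begin{equation}\label{slice}
\|f\|_{L^2_zL^4_H}\le C\|f\|_*,\qquad
\|f\|_{L^\infty_zL^q_H}\le C\|f,\partial_zf\|_{L^2_zL^q_H}\quad(q=2,4).
\end{equation}
If $f$ has zero vertical mean, only $\partial_zf$ is needed in the last norm.

\begin{lemma}\label{tri}
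Let $a=(a_H,a_3)$ be divergence free, with $\int_{-1}^1a_3\,dz=0$. Then
\[
|(a\cdot\nabla f,g)|\le C\big(\|a_H\|_*\|f,\partial_zf\|_h+\|a_H\|_h\|\partial_zf\|_*\big)\|g\|_*
\]
for all scalar or vector valued $f,g$ for which these norms are finite.
\end{lemma}

\begin{proof}
By H\"older's inequality, the left side is at most
\[
\big(\|a_H\|_{L^2_zL^4_H}\|\nabla_Hf\|_{L^\infty_zL^2_H}+\|a_3\|_{L^\infty_zL^2_H}\|\partial_zf\|_{L^2_zL^4_H}\big)\|g\|_{L^2_zL^4_H}.
\]
Now apply \eqref{slice}, using $\partial_za_3=-\nabla_H\cdot a_H$.
\end{proof}

The hypothesis on $a$ holds for $u$, $u_\eps$ and $U$, because their third components are odd. It is preserved by differentiation in any direction.

\begin{lemma}\label{wlem}
Let $u=(v,w)$ be divergence free, with $w$ odd in $z$. Put $\bar v=\frac12\int_{-1}^1v\,dz$ and $Iv=\int_{-1}^z(v-\bar v)\,d\xi$. Then $w=-\nabla_H\cdot Iv$ and, for $k=0,1$,
\begin{gather*}
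\|Iv\|_{H^k}\le C\|v\|_{H^k},\qquad\|w\|_{H^k}\le C\|\nabla_Hv\|_{H^k},\\
\|u,\partial_zu\|_{H^k}\le C\|v\|_{H^{k+1}},\qquad
\|\nabla_Hu,\nabla_H\partial_zu\|_{H^k}\le C\|\nabla_Hv\|_{H^{k+1}} .
\end{gather*}
\end{lemma}

\begin{proof}
Integrating $\partial_zw=-\nabla_H\cdot v$, with $w=0$ at $z=\pm1$, gives $\nabla_H\cdot\bar v=0$ and the formula for $w$. The operator $I$ preserves periodicity, commutes with $\nabla_H$, and is bounded on $H^k$. Together with $\partial_zw=-\nabla_H\cdot v$, this yields the bounds.
\end{proof}

\section{Global well-posedness of the limiting system}\label{secPE}

We quote the following from \cite[Theorem 1.1, Proposition 3.1(iii) and Section 5]{CLT16}.

\begin{proposition}\label{CLT}
For well prepared $v_0\in H^2(\Omega)$, system \eqref{PE} has a unique global solution with $N_1(T)<\infty$ for all $T$. It satisfies
\begin{equation}\label{Lq}
N_1(T)\le K_1,\qquad \sup_{0\le t\le T}\|v\|_q\le K_2(1+\|v_0\|_q)\sqrt q\quad(4\le q<\infty).
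\end{equation}
The constants $K_1$ and $K_2$ depend only on $T,L_1,L_2$ and on upper bounds for $\|v_0\|_{H^2}$ and $\|v_0\|_4$, respectively.
\end{proposition}

In \cite{CLT16} these estimates are proved uniformly in an added vertical viscosity, which is then sent to zero. That paper takes $M$ to be the unit square and includes a temperature and a Coriolis force. As in \cite{LTY}, we use its results with these additional terms deleted from the equations and from the estimates.

\begin{proposition}\label{global}
For well prepared $v_0\in H^1(\Omega)$, system \eqref{PE} has a global strong solution with $N_0(T)\le K$, where $K$ depends only on $\|v_0\|_{H^1}$, $T$, $L_1$ and $L_2$.
\end{proposition}

\begin{proof}
We may assume $T\ge1$. We first prove the bound for $v_0\in H^2$, with constants $K$ as in the statement. Recall the energy identity $\|v(t)\|_2^2+2\int_0^t\|\nabla_Hv\|_2^2\,ds=\|v_0\|_2^2$. Put $\zeta=\partial_zv$ and $Y=e+\|v_0\|_2^2+\|\zeta\|_2^2$.

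\emph{Step 1. The vertical derivative.} We have
\[
\partial_t\zeta+u\cdot\nabla\zeta-\Delta_H\zeta=(\nabla_H\cdot v)\zeta-\zeta\cdot\nabla_Hv .
\]
Test with $\zeta$ and integrate the horizontal derivatives off $v$. For $r\ge1$ let $\mu=\|v\|_{L^\infty_zL^{2r+2}_H}$. Interpolating $L^{2+2/r}_H$ between $L^2_H$ and $L^4_H$, and using \eqref{slice} and Young's inequality, we get
\begin{align*}
\tfrac12Y'+\|\nabla_H\zeta\|_2^2&\le C\int_\Omega|v||\zeta||\nabla_H\zeta|
\le C\mu\|\zeta\|_2^{\frac r{r+1}}\|\zeta\|_h^{\frac{r+2}{r+1}}\\
&\le\tfrac12\|\zeta\|_h^2+C\mu^{2+\frac2r}\|\zeta\|_2^2 ,
\end{align*}
with $C$ independent of $r$. The fundamental theorem of calculus in $z$ gives
\[
\mu^{2r+2}\le(2r+2)\int_\Omega|v|^{2r+1}(|v|+|\zeta|)\le(2r+2)\|v\|_{4r+2}^{2r+1}\sqrt{2Y}.
\]
Since $(2r+2)^{1/r}\le4$, we conclude that for a.e.\ $t$ and all $r\ge1$,
\begin{equation}\label{Y}
Y'+\|\nabla_H\zeta\|_2^2\le C\big(1+\|v\|_{4r+2}^{2+\frac1r}\big)Y^{1+\frac1{2r}} .
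\end{equation}

\emph{Step 2. The other derivatives.} The pressure gradient is orthogonal to $\partial_tv-\Delta_Hv$, so $\|\partial_tv-\Delta_Hv\|_2\le\|u\cdot\nabla v\|_2$. By \eqref{slice},
\[
\|u\cdot\nabla v\|_2\le\|v\|_{L^\infty_zL^4_H}\|\nabla_Hv\|_{L^2_zL^4_H}+\|w\|_{L^\infty_zL^4_H}\|\zeta\|_{L^2_zL^4_H}\le C\|v,\zeta\|_*\|\nabla_Hv\|_* .
\]
Squaring, and using $\|\nabla_Hv\|_h\le C\|\Delta_Hv\|_2$, we obtain
\[
\frac d{dt}\|\nabla_Hv\|_2^2+\|\partial_tv\|_2^2+\frac12\|\Delta_Hv\|_2^2\le C\|v,\zeta\|_*^4\|\nabla_Hv\|_2^2 .
\]
By Gronwall's inequality, for $\tau\le T$, a bound on $\sup_{[0,\tau]}Y+\int_0^\tau\|\nabla_H\zeta\|_2^2\,dt$ therefore implies a bound on $N_0(\tau)$.

\emph{Step 3. Two choices of $r$.} By \eqref{Lq} and $H^1\subset L^6$, we have $\|v\|_6\le K$. With $r=1$, \eqref{Y} becomes $Y'+\|\nabla_H\zeta\|_2^2\le KY^{3/2}$. Together with Step 2, this gives $N_0(\tau)\le K$ for some $\tau\in[1/K,T]$.

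The series $\sum_{n\in\mathbb Z^3}(1+|n_H|^2)^{-1}(1+|n|^2)^{-1}$ converges, so the Cauchy--Schwarz inequality for Fourier series gives $\|v\|_\infty\le C\|v,\nabla_Hv\|_{H^1}$. Hence $\|v(t_0)\|_\infty\le K$ for some $t_0\in(0,\tau)$. Applying \eqref{Lq} from the time $t_0$, we get $\|v\|_q\le K\sqrt q$ on $[t_0,T]$ for all $q\ge4$. Thus $\|v\|_{4r+2}^{2+1/r}\le Kr$ there, and the choice $r=\log Y(t)$ in \eqref{Y} yields
\[
Y'+\|\nabla_H\zeta\|_2^2\le KY\log Y\qquad\text{on }[t_0,T].
\]
This bounds $Y$, and then $\int\|\nabla_H\zeta\|_2^2\,dt$, up to time $T$. By Step 2, $N_0(T)\le K$.

\emph{Step 4. Data in $H^1$.} The solutions $v^n$ with data $S_nv_0$ obey this bound uniformly in $n$. By the Aubin--Lions lemma, a subsequence converges in $C([0,T];L^2)$ for every $T$, while $w^n$ converges weakly in $L^2(0,T;L^2)$. This suffices to pass to the limit in $u^n\cdot\nabla v^n=\nabla\cdot(u^n\otimes v^n)$. The limit inherits the bound on $N_0(T)$ and is a strong solution.
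\end{proof}

Uniqueness will follow from the error estimate in the next section.

\section{Proof of Theorem \ref{thm1}}\label{secL2}

Let $k\in\{0,1\}$, and let $v$ be any strong solution to \eqref{PE} with $N_k(T)<\infty$. From now on, $K$ denotes constants that depend only on $L_1$, $L_2$ and upper bounds for $T$ and $N_k(T)$. Inserting $u$ into the equations for $u_\eps$, with $u_\eps$ kept as the transporting field, gives
\begin{equation}\label{defect}
\partial_t\tilde u+u_\eps\cdot\nabla\tilde u-\Delta_\delta\tilde u+(\nabla_Hp,0)=F,
\end{equation}
where
\[
F=U\cdot\nabla\tilde u+\big(0,\eps u\cdot\nabla w\big)+\big(0,\eps(\partial_t-\Delta_H)w\big)-\delta\partial_z^2\tilde u .
\]
We introduce three functions of time:
\[
E=\|\tilde U\|_{H^k},\qquad D^2=E^2+\|\nabla_\delta\tilde U\|_{H^k}^2,\qquad
\lambda=1+\|\nabla_Hv\|_{H^{k+1}}+\|\partial_tv\|_{H^k}.
\]
Then $\int_0^T\lambda^2dt\le K$. By Lemma \ref{wlem}, for all $|\gamma|\le k$,
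\begin{equation}\label{sizes}
\begin{aligned}
\|\partial^\gamma u,\partial_z\partial^\gamma u\|_2&\le K,&\qquad\|\partial^\gamma u,\partial_z\partial^\gamma u\|_h&\le K\lambda,\\
\|\partial^\gamma\tilde U\|_2&\le E,&\|\partial^\gamma\tilde U\|_h&\le D .
\end{aligned}
\end{equation}
The first line also holds for $\tilde u$, because $\eps\le1$. The second line controls $V$, the horizontal part of $U$.

The next estimate serves for both theorems.

\begin{proposition}\label{force}
For a.e.\ $t\in(0,T)$ at which $U\in H^{k+1}$,
\[
|(F,(1-\Delta)^k\tilde U)|\le\tfrac18D^2+K\lambda^2(E^2+\eps^2+\delta).
\]
\end{proposition}

\begin{proof}
By the Leibniz rule, the first two terms of $F$ produce sums of integrals $(a\cdot\nabla f,\partial^{\gamma''}\tilde U)$, with $(a,f)=(\partial^\gamma U,\partial^{\gamma'}\tilde u)$ and $(a,f)=(\eps\partial^\gamma u,\partial^{\gamma'}w)$ respectively. In the second case only the third component of $\tilde U$ occurs. All multi-indices have length at most $k$. Lemma \ref{tri} and \eqref{sizes} give
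\begin{align}
|(U\cdot\nabla\tilde u,\tilde U)_{H^k}|&\le K\big(\lambda\sqrt{ED}+D\sqrt\lambda\,\big)\sqrt{ED},\label{mixed}\\
|(\eps u\cdot\nabla w,\eps W)_{H^k}|&\le K\eps\lambda^{3/2}\sqrt{ED}\le K(\eps^2\lambda^2+\lambda ED).\notag
\end{align}
In the last two terms of $F$ we integrate by parts once, using $w=-\nabla_H\cdot Iv$. Their contribution is
\[
\eps\big(I(\partial_t-\Delta_H)v,\eps\nabla_HW\big)_{H^k}+\delta(\partial_z\tilde u,\partial_z\tilde U)_{H^k},
\]
which is at most $K(\eps+\sqrt\delta)\lambda D$ in absolute value. Young's inequality completes the proof.
\end{proof}

For the rest of this section $k=0$.

\begin{proposition}\label{rel}
For every Leray--Hopf weak solution $u_\eps$ and every $t\in[0,T]$,
\[
\frac12\|\tilde U(t)\|_2^2+\int_0^t\|\nabla_\delta\tilde U\|_2^2\,ds\le-\int_0^t(F,\tilde U)\,ds .
\]
\end{proposition}

\begin{proof}
Let $\varphi=S_nu$ and $\Phi=\tilde u_\eps-\tilde\varphi$. The field $\varphi$ is a divergence free trigonometric polynomial with coefficients in $H^1(0,T)$, and it has the required symmetries. By weak continuity in time, \eqref{EI} holds for every $t$, and $\varphi$ can be used in \eqref{WF} on $[0,t]$, with the endpoint term $(\tilde u_\eps(t),\tilde\varphi(t))$ added on the left. Subtract this identity from half of \eqref{EI}, and add $\frac12\|\tilde\varphi\|_2^2\big|_0^t=\int_0^t(\partial_t\tilde\varphi,\tilde\varphi)\,ds$. Since $(u_\eps\cdot\nabla\tilde u_\eps,\tilde\varphi)=-(u_\eps\cdot\nabla\tilde\varphi,\Phi)$, the result is
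\[
\frac12\|\Phi\|_2^2\Big|_0^t+\int_0^t\|\nabla_\delta\Phi\|_2^2\,ds\le-\int_0^t\big(\partial_t\tilde\varphi+u_\eps\cdot\nabla\tilde\varphi-\Delta_\delta\tilde\varphi,\Phi\big)ds .
\]

Now let $n\to\infty$. By Lemma \ref{wlem}, $\varphi\to u$ in $L^2$ at each time and in $L^2(0,T;H^1)$, and $\partial_t\varphi\to\partial_tu$ in $L^2(0,T;H^{-1})$. Hence all the linear terms converge, and $\Phi(0)\to0$. By \eqref{sizes}, the difference $f=\varphi-u$ satisfies
\[
\|f,\partial_zf\|_h\to0\ \text{ in }L^2(0,T),\qquad \|f,\partial_zf\|_*\to0\ \text{ in }L^4(0,T).
\]
Also $\|\tilde u_\eps\|_h\in L^2(0,T)$ and $\|\tilde u_\eps\|_*\in L^4(0,T)$ by \eqref{EI}. So the nonlinear term converges by Lemma \ref{tri}. The claim follows from \eqref{defect}, because $(\nabla_Hp,V)=(\nabla p,U)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\lambda\ge1$, Propositions \ref{force} and \ref{rel} give
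\begin{equation}\label{gron}
E^2(t)+\int_0^tD^2ds\le K\int_0^t\lambda^2(E^2+\eps^2+\delta)\,ds ,
\end{equation}
and Gronwall's inequality yields $\mathcal E_0(T)\le K(\eps^2+\delta)\le2K\eps^\beta$.

This applies to any strong solution on $[0,T]$. Two such solutions are therefore limits of the same family $v_\eps$, which proves uniqueness. Proposition \ref{global} gives global existence and bounds $K$ in terms of $\|v_0\|_{H^1}$, $T$, $L_1$ and $L_2$. The constant may be taken nondecreasing in $T$, and then enlarged to a continuous increasing function.

Finally, Lemma \ref{wlem} gives $\|W\|_{H^k}\le C\|\nabla_HV\|_{H^k}$ and
\[
\|\eps w\|_{L^\infty(0,T;H^k)}+\|\sqrt\delta\,\partial_zv,\eps\nabla_Hw,\eps\sqrt\delta\,\partial_zw\|_{L^2(0,T;H^k)}\le K(\eps+\sqrt\delta).
\]
So, for either value of $k$, the bound on $\mathcal E_k(T)$ implies \eqref{conv} with the stated rate.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{secH1}

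\begin{proof}[Proof of Theorem \ref{thm2}]
We use the notation of Section \ref{secL2} with $k=1$. Proposition \ref{CLT} bounds $N_1(T)$. Let $J=[0,T]\cap[0,T_\eps^*)$. By Lemma \ref{wlem}, $U\in L^2(0,t;H^2)\cap H^1(0,t;L^2)$ for $t\in J$. Hence $E^2$ is locally absolutely continuous on $J$, and $E(0)=0$.

With $P=p_\eps-p$, equations \eqref{NS} and \eqref{defect} give
\[
\partial_t\tilde U+u_\eps\cdot\nabla\tilde U-\Delta_\delta\tilde U+(\nabla_HP,\eps^{-1}\partial_zP)=-F .
\]
Test with $(1-\Delta)\tilde U$. The pressure term equals $(\nabla P,(1-\Delta)U)=0$, and the terms in which no derivative falls on $u_\eps$ vanish because $\nabla\cdot u_\eps=0$. Therefore
\[
\frac12\frac d{dt}E^2+D^2-E^2=-(F,(1-\Delta)\tilde U)-\sum_{i=1}^3\big((\partial_iu+\partial_iU)\cdot\nabla\tilde U,\partial_i\tilde U\big).
\]
Apply Lemma \ref{tri} with $f=\tilde U$, for which $\|\partial_zf\|_2\le E$ and $\|f,\partial_zf\|_h\le D$. By \eqref{sizes}, the terms with $a=\partial_iu$ are bounded by the right side of \eqref{mixed}, and hence by $\frac18D^2+K\lambda^2E^2$. The terms with $a=\partial_iU$ are bounded by $C_0ED^2$, where $C_0$ depends only on $L_1$ and $L_2$. With Proposition \ref{force}, we arrive at
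\[
\frac12\frac d{dt}E^2+\Big(\frac34-C_0E\Big)D^2\le K\lambda^2(E^2+\eps^2+\delta).
\]

Put $\sigma=1/(4C_0)$. If $t\in J$ and $E\le\sigma$ on $[0,t]$, then \eqref{gron} holds on $[0,t]$, and Gronwall's inequality gives
\begin{equation}\label{final}
E^2(t)+\int_0^tD^2ds\le K_*(\eps^2+\delta),
\end{equation}
where $K_*$ depends only on $\|v_0\|_{H^2}$, $T$, $L_1$ and $L_2$. Choose $\eps_T\in(0,1]$ with $2K_*\eps_T^\beta\le\sigma^2$. For $\eps<\eps_T$, the right side of \eqref{final} is less than $\sigma^2$. The continuous function $E$ starts from $0$, so it cannot reach $\sigma$ on $J$, and \eqref{final} holds throughout $J$.

In particular, $\|u_\eps\|_{H^1}$ is bounded on $J$. This rules out $T_\eps^*\le T$. Thus $J=[0,T]$ and $\mathcal E_1(T)\le4K_*\eps^\beta$. The limits \eqref{conv} follow as in Section \ref{secL2}, and the convergence of $w_\eps$ in $L^\infty(0,T;L^2)$ follows from $\|W\|_2\le C\|V\|_{H^1}$.
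\end{proof}

\begin{remark}\label{alpha}
The threshold $\eps_T$ can be chosen independently of $\alpha$. The proof above works whenever $\eps^2\le c$ and $\delta\le c$, for some $c\in(0,1)$ depending only on $\|v_0\|_{H^2}$, $T$, $L_1$ and $L_2$. Suppose instead that $\eps^2\le c<\delta$. Let $u^\delta$ solve \eqref{PE} with $\Delta_\delta$ in place of $\Delta_H$. By \cite[Section 5]{CLT16}, the bound $N_1(T)\le K_1$ holds for $u^\delta$ uniformly in $\delta\in(0,1)$.

Repeat the proof with $u^\delta$ in place of $u$. The last term of $F$ becomes $-(0,\eps\delta\partial_z^2w^\delta)$, which contributes at most $K\eps\lambda D$. So $\eps^2+\delta$ is replaced by $\eps^2$ throughout. After decreasing $c$, we get $T_\eps^*>T$ and \eqref{final} for $u_\eps-u^\delta$. By Lemma \ref{wlem}, $u$ and $u^\delta$ are bounded in the norms that define $\mathcal E_1$. The triangle inequality then gives $\mathcal E_1(T)\le K\le K\delta/c\le(K/c)\eps^\beta$. Thus $\eps_T=\sqrt c$ works for all $\alpha>2$.
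\end{remark}

\end{document}
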